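\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linear growth of minimal graphs]{An elementary proof of the linear growth bound for minimal graphs over domains containing a large sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lundberg and Weitsman proved that a positive minimal graph with zero boundary values grows at most linearly if its domain is bounded by a Jordan arc and contains a sector of opening greater than $\pi$. We derive this from the comparison principle and two explicit barriers, with no hypothesis on the boundary. An example shows that, in this generality, a halfplane cannot replace the sector.
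\end{abstract}

\maketitle

\section{Introduction}

Suppose that $D$ is an unbounded domain in the plane and that $u\in C^2(D)\cap C(\ol D)$ solves
\begin{equation}\label{eq:bvp}
\left\{
\begin{aligned}
&\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0,\quad u>0 &&\text{in } D,\\
&u=0 &&\text{on } \pd D.
\end{aligned}\right.
\end{equation}
Our subject is how the shape of $D$ limits the size of
$$
M(r)=\sup\{u(x,y):(x,y)\in D,\ x^2+y^2=r^2\}.
$$

By a theorem of Nitsche \cite[p.~256]{Nitsche}, no solution exists when $D$ fits inside a sector of opening less than $\pi$. Over simply connected domains, Weitsman \cite{Wupper} has shown that $M(r)$ grows at most exponentially. Large domains force slower growth: Lundberg and Weitsman \cite[Theorem 2.1]{LW} proved that $M(r)=O(r)$ if $D$ is bounded by a Jordan arc and contains a sector of opening $2\lambda>\pi$. Their proof uses a global Weierstrass parametrization, a second conformal map onto the part of the surface above a halfplane, and a case analysis of the angular derivative of that map. It ends with a Phragm\'en--Lindel\"of theorem of Hwang \cite{Hwang}. By adding quasiconformal estimates to this method, Weitsman \cite{Wsharp} later obtained the sharp bound $\pi/(2\lambda)$ for the order of growth.

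We shall prove the theorem of Lundberg and Weitsman from the comparison principle alone, and without their assumption on $\pd D$ (Theorem \ref{thm:bound}). A lower barrier yields three paths, running from the origin out to distance about $R$, on which $u=O(R)$. Their endpoints span a triangle around the origin, and Scherk's surface then gives $u=O(R)$ on a disk of radius comparable to $R$.

Both steps adapt known devices. The lower barrier is Hopf's exponential one (see \cite[Chapter 3]{GT}). Extremal planes and Hopf-type arguments are used for Bernstein theorems by Edelen and Wang \cite{EW} and by Du, Mooney, Yang and Zhu \cite{DMYZ}. The combination of barriers with curves supplied by the maximum principle appears in Serrin's Harnack inequality \cite{Serrin}. The second step is an explicit form of the straight line lemma of Jenkins and Serrin \cite{JS}. Weitsman applies related upper barriers to \eqref{eq:bvp} in \cite[Lemma B]{Wsharp} and \cite[Lemma 4]{Wremarks}.

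The whole proof is in Section 2. An example and two questions follow it.

\section{Estimates on Growth}

We write $z=x+iy$ and $H=\{z:x>0\}$.

\begin{thm}\label{thm:bound}
Suppose that $u$ satisfies \eqref{eq:bvp} in a domain $D$ containing the sector $S_\lambda=\{z:|\arg z|\le\lambda\}$, where $\lambda>\pi/2$. Then there are positive constants $K$ and $r_0$ for which
\begin{equation}\label{eq:bound}
M(r)\le Kr\qquad(r>r_0).
\end{equation}
\end{thm}

The minimal surface equation is equivalent to $Qu=0$, where
$$
Qv=(1+v_y^2)v_{xx}-2v_xv_yv_{xy}+(1+v_x^2)v_{yy}.
$$
The sign of $Qv$ is unaffected by rigid motions of the plane and by the scaling $v(z)\mapsto Rv(z/R)$, $R>0$. The only result we quote is the comparison principle (see \cite[Theorem 10.1]{GT}).

\begin{thmA}
Let $\Omega$ be a bounded open set, and let $v,w\in C^2(\Omega)$ satisfy $Qv\ge0$ and $Qw=0$. If $\limsup\,(v-w)\le0$ at every point of $\pd\Omega$, then $v\le w$ in $\Omega$.
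\end{thmA}

\subsection{Proof of Theorem \ref{thm:bound}}

We begin by constructing the paths.

\begin{lemma}\label{lemma:path}
Let $u\in C^2(H)\cap C(\ol H)$ satisfy $u\ge0$ and $Qu=0$ in $H$. Fix $|\theta|<\pi/2$ and $0<\e<1$. There is a constant $C>0$ such that, for all large $R$, the origin can be joined to the disk $|z-Re^{i\theta}|<\e R$ by a path in $\ol H\cap\{|z|<2R\}$ on which $u\le CR$.
\end{lemma}

\begin{proof}
Let $c=\inf_H u/x$, so that $0\le c<\infty$ and $u\ge cx$ in $\ol H$. We shall bend the plane $cx$ slightly upward over a thin parabolic region. Put $m=\tan\theta$, $\delta=\e/2$, and
$$
\psi=\delta^2x-(y-mx)^2,\qquad P=\{z:\psi>0,\ x<\cos\theta\}.
$$
The region $P\subset H$ has a curved side, where $\psi=0$, and a straight side, where $x=\cos\theta$. Moreover,
\begin{equation}\label{eq:thin}
0\le x\le\cos\theta\quad\text{and}\quad|y-mx|\le\delta\qquad\text{on }\ol P.
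\end{equation}

For $k,\eta>0$ let
$$
v=cx+\eta\,(e^{k\psi}-1).
$$
For fixed $k$ we have, uniformly on $\ol P$ as $\eta\to0$,
$$
Qv=\eta ke^{k\psi}\Big[k\big(\psi_x^2+(1+c^2)\psi_y^2\big)+\psi_{xx}+(1+c^2)\psi_{yy}\Big]+O(\eta^2).
$$
The gradient of $\psi$ never vanishes, since $\psi_x+m\psi_y=\delta^2$. We may therefore fix $k$ so large that the bracket is positive on $\ol P$, and then fix $\eta$ so small that $Qv>0$ on $\ol P$. Let $C=\max_{\ol P}v>0$.

On the line $y=mx$ we have $v\ge c'x$, where $c'=c+\eta k\delta^2>c$. By the definition of $c$, some point $z_0=x_0+iy_0\in H$ satisfies $u(z_0)<c'x_0$. Set $b=y_0-mx_0$ and
$$
P_R=ib+RP,\qquad v_R(z)=R\,v\Big(\frac{z-ib}{R}\Big).
$$
Note that $z_0$ and $b$ do not depend on $R$. For large $R$, the point $(z_0-ib)/R$ lies in $P$ and on the line $y=mx$. Hence $z_0\in P_R$ and $u(z_0)<c'x_0\le v_R(z_0)$.

Let $W$ be the component of the open set $\{z\in P_R:u<v_R\}$ that contains $z_0$. At points of $\pd W$ inside $P_R$ we have $v_R=u$, and on the curved side of $P_R$ we have $v_R=cx\le u$. Thus $\pd W$ meets the straight side of $P_R$, since otherwise Theorem A would give $v_R\le u$ in $W$.

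Once $\delta R>|b|$, it follows from \eqref{eq:thin} that $P_R$ lies in $|z|<2R$ and that its straight side lies in the open disk $|z-Re^{i\theta}|<\e R$. So a path in $W$ joins $z_0$ to this disk, and on it $u<v_R\le CR$. Precede this path by the fixed segment $[0,z_0]$, on which $u$ is bounded and hence at most $CR$ for large $R$.
\end{proof}

To prove the theorem we may assume $\lambda<\pi$. Fix $\alpha\in(\pi/2,\lambda)$ and let
$$
e_1=e^{-i\alpha},\qquad e_2=1,\qquad e_3=e^{i\alpha}.
$$
The origin is interior to the triangle $e_1e_2e_3$. Choose $\e\in(0,1)$ so small that the triangle still contains the disk $|z|\le2\e$ whenever each vertex is moved by at most $\e$.

Each $e_j$ lies in an open halfplane which is contained in $S_\lambda$ and has $0$ on its boundary. Apply Lemma \ref{lemma:path} in these three halfplanes. We obtain a constant $C>0$ and, for all large $R$, paths $\gamma_j$ in $|z|<2R$ from $0$ to points $a_j$, such that
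\begin{equation}\label{eq:paths}
|a_j-Re_j|<\e R\quad\text{and}\quad u\le CR\ \text{ on }\gamma_j\qquad(j=1,2,3).
\end{equation}

Let $p\in D$ with $|p|=\e R$. We claim that
\begin{equation}\label{eq:claim}
u(p)\le\Big(C+4\log\frac{2}{\sin(\e/4)}\Big)R.
\end{equation}
By \eqref{eq:paths} we may suppose that $p$ is on none of the $\gamma_j$. By the choice of $\e$, the point $p$ is inside the triangle $a_1a_2a_3$, at distance at least $\e R$ from the line through each side.

With indices modulo $3$, let $\sigma_j$ be the closed curve that runs out along $\gamma_j$, follows the segment $[a_j,a_{j+1}]$, and returns along $\gamma_{j+1}$. The winding numbers of $\sigma_1,\sigma_2,\sigma_3$ about $p$ add up to that of the boundary of the triangle, so one of them is nonzero. For that $j$, the component $\Omega$ of $\CC\setminus\sigma_j$ containing $p$ is bounded, and therefore lies in the disk $|z|<2R$.

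Take Cartesian coordinates $(s,t)$ in which the line through $a_j$ and $a_{j+1}$ is $s=0$ and $p=(s_0,0)$, with $s_0\ge\e R$. Put $d=4R$. Since $a_j$ and $p$ lie in $|z|<2R$, we have $|s|<d$ and $|t|<d$ on $\ol\Omega$. Consider the piece of Scherk's surface
$$
w=CR+d\log\frac{2\cos(t/d)}{\sin(s/d)}\qquad(0<s<d,\ |t|<d).
$$
It satisfies $Qw=0$, because $w_{ss}=(1+w_s^2)/d$, $w_{tt}=-(1+w_t^2)/d$ and $w_{st}=0$. Also $w>CR$, because $2\cos1>1$, and $w\to+\infty$ uniformly as $s\to0$.

Compare $u$ with $w$ on the open set $\Omega\cap D\cap\{s>0\}$, which contains $p$. At boundary points with $s=0$ we have $u-w\to-\infty$. Every other boundary point lies on $\gamma_j$, $\gamma_{j+1}$ or $\pd D$, and there $u\le CR<w$. Theorem A gives $u(p)\le w(p)$. Since $\e/4\le s_0/d<1$, this proves \eqref{eq:claim}. Taking $R=r/\e$ yields \eqref{eq:bound}. \qed

\section{An example}

The condition $\lambda>\pi/2$ in Theorem \ref{thm:bound} cannot be relaxed to $\lambda=\pi/2$. We exhibit a solution of \eqref{eq:bvp} with exponential growth whose domain contains a closed halfplane and is bounded by two arcs. Like the examples in \cite{LW}, it is given by a harmonic map $f=h+\ol g$ and a harmonic height function $U$. For $\zeta\in\ol H\setminus\{0\}$ let
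\begin{gather*}
h=3\zeta-\frac9\zeta+8\log(3\zeta+1),\qquad
g=-3\zeta+\frac1\zeta+8\log(\zeta+1),\\
U=6\re\Big(\zeta+\frac1\zeta\Big).
\end{gather*}
Then
$$
h'=\frac{9(\zeta+1)^3}{\zeta^2(3\zeta+1)},\qquad
g'=-\frac{(\zeta-1)^2(3\zeta+1)}{\zeta^2(\zeta+1)}.
$$
Thus $h'g'+(\pd U/\pd\zeta)^2=0$ and $|g'|<|h'|$. It follows that $(f,U)$ is a conformal minimal immersion, and that $f$ is a sense-preserving local diffeomorphism near each point of $\ol H\setminus\{0\}$. The real and imaginary parts of $f$ are
\begin{align*}
x&=8\log|(3\zeta+1)(\zeta+1)|-8\re\frac1\zeta,\\
y&=6\im\zeta-10\im\frac1\zeta+8\arg\frac{3\zeta+1}{\zeta+1}.
\end{align*}
In particular, $f\to\infty$ as $\zeta\to0$ or $\infty$, and $y$ has the sign of $\im\zeta$.

For $\zeta=it$ with $t>0$, the function $x=4\log\big((1+9t^2)(1+t^2)\big)$ increases from $0$ to $\infty$, while $y>10/t$. This half of the imaginary axis is therefore mapped onto a graph $y=Y(x)>0$, $x>0$, with $Y(x)\to\infty$ as $x\to0$. The other half is mapped onto $y=-Y(x)$. These two curves bound the domain
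$$
D=\{x\le0\}\cup\{x>0,\ |y|<Y(x)\}.
$$

The map $f:f^{-1}(D)\to D$ is a proper local homeomorphism, hence a covering. It has one sheet, since real points have only real preimages and $x$ increases from $-\infty$ to $\infty$ along $\zeta>0$. So $u=U\circ f^{-1}$ is a positive solution of $Qu=0$ in $D$. Because $f$ preserves orientation, it maps a small half-disk in $H$ centered at $it$, $t\neq0$, onto the part of $D$ in a neighborhood of $f(it)$. As $U(it)=0$, the solution $u$ has zero boundary values.

Finally, as $\zeta\to+\infty$ along the real axis, $x=16\log\zeta+8\log3+o(1)$ and $U>6\zeta$. Hence $M(r)\ge e^{r/16}$ for large $r$.

\section{Problems}

\quad I. Problem 3 of \cite{LW} asks whether $M(r)=O(r)$ whenever $D$ contains a halfplane. The example above shows that this fails for general domains, but it does not decide the following case.

{\bf Problem 1.} Does the linear bound hold if $D$ contains a halfplane and $\pd D$ is a single Jordan arc?

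\medskip
\quad II. Our argument does not recover the sharper estimate of \cite{Wsharp}, which is proved there for domains bounded by a Jordan arc.

{\bf Problem 2.} Under the hypotheses of Theorem \ref{thm:bound}, with $\lambda<\pi$, can barriers be used to show that $M(r)\le r^{\pi/(2\lambda)+o(1)}$?

\end{document}
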